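\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GF}{GF}
\newcommand\EE{\mathbb{E}}

\begin{document}

\title{Polynomial bounds on branch-depth of matroids excluding a fan}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Branch-depth is a self-dual matroid analogue of tree-depth, with fans in the role of long paths.
We prove that every $\GF(q)$-representable matroid of branch-depth at least $(nD\log q)^{O(1)}$
has as a minor the cycle matroid of the fan $F_n$
or a simple matroid of rank at most $n$ with more than $D$ elements.
Hence, branch-depth is bounded by a polynomial in the size of the largest fan minor
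in every proper minor-closed class of binary matroids,
and by a singly exponential function for all matroids representable over a fixed finite field.
The main step, a polynomial bound on branch-width, holds for all matroids.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Tree-depth has a single obstruction, and little is lost in finding it:
long paths have large tree-depth, and every graph of tree-depth at least $n$ contains an $n$-vertex path~\cite{NesO12}.
We are concerned with the corresponding statement for matroids.
One matroid analogue of tree-depth is contraction$^*$-depth~\cite{KarKLM17},
which describes optimal preconditioners in integer programming~\cite{ChaCKKP22}.
Bria\'nski, Kr\'al' and Lamaison~\cite{BriKL23} showed that, apart from trivial cases,
it is one less than the minimum contraction-depth of an extension of the matroid.
Its obstructions are understood with polynomial bounds,
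since contraction$^*$-depth is at most quadratic in the size of the largest circuit~\cite{KarKLM17}.

A more general analogue, which is invariant under duality, is the branch-depth of DeVos, Kwon and Oum~\cite{DevKO20}.
It is minor-monotone and at most the contraction-depth,
so it exceeds contraction$^*$-depth by at most one by the result of~\cite{BriKL23}.
For representable matroids, it has a closure property of its own~\cite{BriKP24}.
The role of paths is played by fans:
the \emph{fan} $F_n$ is the graph obtained from the $n$-vertex path by adding a vertex adjacent to all its vertices.
The cycle matroids $M(F_n)$ have unbounded branch-depth, and it was conjectured in~\cite{DevKO20} that
every matroid of sufficiently large branch-depth has $M(F_n)$ or the uniform matroid $U_{n,2n}$ as a minor.

Kwon, McCarty, Oum and Wollan~\cite{KwoMOW21} proved the conjecture for binary matroids, and
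Gollin, Hendrey, Mayhew and Oum~\cite{GolHMO21} proved it for matroids representable over any fixed finite field.
The latter authors showed that a matroid of branch-width at most $w$ with no $M(F_n)$-minor
has branch-depth less than $3(3w)^{2n}$, and they bounded $w$ using the grid theorem for matroids~\cite{GeeGW07}.
The resulting bound is superexponential in $n$, even for graphic matroids.
This contrasts with the bounds available for graphs,
where the grid theorem is polynomial~\cite{CheC16} and excluding a fan bounds layered tree-depth linearly~\cite{ClaHJM26}.
Our main result gives a polynomial bound for matroids, with one additional outcome: a dense minor of small rank.

\begin{theorem}
\label{thm:main}
There is a constant $C$ such that the following holds for all integers $n,D\ge 2$ and every prime power $q$.
Every $\GF(q)$-representable matroid of branch-depth at least $(nD\log q)^C$
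has an $M(F_n)$-minor or a simple minor of rank at most $n$ with more than $D$ elements.
\end{theorem}

\noindent The second outcome is easy to exclude in the classes of interest.

\begin{corollary}
\label{cor:main}
There is a constant $C$ with the following property.
Let $n\ge 2$, let $q$ be a power of a prime $p$, and let $M$ be a matroid with no $M(F_n)$-minor.
\begin{itemize}
\item[(i)] If $M$ belongs to a minor-closed class $\mathcal M$ of $\GF(q)$-representable matroids
that does not contain all $\GF(p)$-representable matroids,
then the branch-depth of $M$ is at most $c_{\mathcal M}n^C$, where $c_{\mathcal M}$ depends on $\mathcal M$ only.
\item[(ii)] If $M$ is $\GF(q)$-representable, then its branch-depth is at most $q^{Cn}$.
\item[(iii)] If $M$ is represented by an integer matrix of full row rank
whose maximal square submatrices have determinants at most $\Delta$ in absolute value,
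then its branch-depth is at most $(n\Delta)^C$.
\end{itemize}
\end{corollary}

\noindent Part (i) covers every proper minor-closed class of binary matroids, with an exponent independent of the class.
We do not obtain a polynomial bound for the class of all binary matroids.
For arbitrary matroids, no polynomial bound exists with the two outcomes conjectured in~\cite{DevKO20};
see Proposition~\ref{prop:lower}.

Theorem~\ref{thm:main} is derived from two results.
Call a matroid \emph{$F_n$-free} if it has no $M(F_n)$-minor, and
\emph{$D$-sparse} if each of its simple minors of rank $r$ has at most $Dr$ elements, for every $r$.
The first result replaces the grid theorem and does not assume representability.
The second replaces the bound $3(3w)^{2n}$.

\begin{theorem}
\label{thm:width}
There is a constant $C$ such that, for all integers $n,D\ge 2$,
every $D$-sparse $F_n$-free matroid has branch-width at most $(nD)^C$.
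\end{theorem}

\begin{theorem}
\label{thm:depth}
Every $\GF(q)$-representable $F_n$-free matroid of branch-width at most $w$
has branch-depth $O(n^2(n+w)^3\log^3 q)$.
\end{theorem}

The paper is organized as follows.
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:aux} contains auxiliary results.
Theorem~\ref{thm:width} is proved in Section~\ref{sec:width} by comparing two estimates.
In a sparse matroid with no large fan, the connectivity between two sets is always witnessed by few elements.
A cut-matching game then yields a minor whose branch-width is almost linear in its size.
On the other hand, almost every non-basis element of a sparse matroid lies in a small circuit.
If the branch-width is almost linear, then these circuits form an expander, and we can string them into a long chain.
The chain need not contain a fan, because distant circuits may be dependent.
We remove all such dependencies by contracting a random sample of chains,
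which is the key step of the proof.

Theorems~\ref{thm:depth} and~\ref{thm:main} are proved in Section~\ref{sec:main}.
There we grow an induced path in a fundamental graph, starting deep inside the matroid.
Each step uses exponentially many identical copies of the path built so far,
but obtaining them costs only a polynomial amount of depth.
Section~\ref{sec:concl} discusses the limits of these results.

\section{Preliminaries}
\label{sec:prelim}

We write $[k]$ for $\{1,\dots,k\}$, and $\log$ denotes the binary logarithm.
Throughout, $n$ and $D$ are integers that are at least two.
Two sets of vertices of a graph are \emph{anticomplete} if they are disjoint and no edge joins them.
Matroid terminology follows Oxley~\cite{Oxl11}.

\subsection{Basic definitions from matroid theory}

Let $M$ be a matroid with ground set $E$ and rank function $r$.
We write $r(X\mid P)$ for $r(X\cup P)-r(P)$.
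Sets $X_1,\dots,X_k$ are \emph{skew} if the rank of their union is the sum of their ranks.
The \emph{connectivity function} of $M$ is
\[\lambda_M(X)=r(X)+r(E\setminus X)-r(E).\]
It is symmetric and submodular, and $\lambda_M(X)\le|X|$.
In particular, both $\lambda_M(X\cup Y)$ and $\lambda_M(X\setminus Y)$ are at most $\lambda_M(X)+\lambda_M(Y)$.
If $P$ is disjoint from $X$, then $r(X)-r(X\mid P)\le\lambda_M(X)$.
If $N$ is a minor of $M$, then
\begin{equation}
\lambda_N(X\cap E(N))\le\lambda_M(X)\le\lambda_N(X\cap E(N))+|E\setminus E(N)|.\label{eq:minor}
\end{equation}
For disjoint sets $S$ and $T$, let $\kappa_M(S,T)$ be the minimum of $\lambda_M(X)$ over all $X$ with $S\subseteq X\subseteq E\setminus T$.
Tutte's Linking Theorem~\cite{Tut65} asserts that $M$ has a minor $N$ with ground set $S\cup T$ such that $\lambda_N(S)=\kappa_M(S,T)$.
So, for every $e\notin S\cup T$, at least one of deleting and contracting $e$ preserves $\kappa_M(S,T)$.

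The \emph{fundamental graph} $G(M,B)$ with respect to a basis $B$ is the bipartite graph on $E$ in which
$y\in E\setminus B$ is adjacent to the elements of $B$ in its fundamental circuit.
Its components are the components of $M$.
For $Z\subseteq E$, we set
\[M[B,Z]=\bigl(M/(B\setminus Z)\bigr)|Z.\]
The fundamental graph of $M[B,Z]$ with respect to $B\cap Z$ is the subgraph of $G(M,B)$ induced by $Z$.
A matroid is determined by a basis and its fundamental graph whenever this graph is a forest.
Hence, if $G(M,B)$ has an induced path with $2n-1$ vertices and both ends in $B$, then $M$ has an $M(F_n)$-minor; see also~\cite{GolHMO21}.
In particular, no fundamental graph of an $F_n$-free matroid has an induced path with $2n$ vertices.

\subsection{Width and depth parameters}

A \emph{decomposition} of $M$ is a tree whose leaves are the elements of $M$.
If all its internal vertices have degree three, it is a \emph{branch-decomposition}.
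Each edge then splits $E$ into two sets $X$ and $E\setminus X$, and its width is $\lambda_M(X)$.
The \emph{branch-width} of $M$ is the least $w$ such that all edges of some branch-decomposition have width at most $w$.
(It is customary to add one to this number, which does not affect our statements.)
Oum and Seymour~\cite{OumS06} proved that if the branch-width of $M$ exceeds $K$,
then $M$ has a \emph{well-linked} set of size $K$, that is, a set $Z_0$ with $|Z_0|=K$ such that
$\kappa_M(S,Z_0\setminus S)\ge\min\{|S|,|Z_0\setminus S|\}$ for all $S\subseteq Z_0$.

Deleting an internal vertex $v$ of a decomposition partitions $E$.
The width of $v$ is the maximum of $\lambda_M(X)$ over all unions $X$ of parts of this partition.
The \emph{branch-depth} of $M$ is the least $k$ such that $M$ has a decomposition with an internal vertex
that has radius at most $k$ and whose internal vertices all have width at most $k$.
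Both parameters are zero if $|E|\le 1$.

\section{Auxiliary results}
\label{sec:aux}

The first lemma relates the second outcome of Theorem~\ref{thm:main} to sparsity.

\begin{lemma}
\label{lm:sparse}
Let $M$ be an $F_n$-free matroid.
If every simple minor of $M$ of rank at most $n$ has at most $D$ elements, then $M$ is $D$-sparse.
\end{lemma}

\begin{proof}
Otherwise, let $N$ be a minimal simple minor with more than $D\cdot r(N)$ elements.
By minimality, each element $e$ is on at most $D(r(N)-1)$ lines of $N$.
So the sum of $|L|-2$ over these lines $L$ is at least $D$, and
more than $D$ elements form a line of size at least three with $e$.
Since flats of rank at most $n$ have at most $D$ elements,
we can greedily choose independent elements $s_1,\dots,s_n$ such that
the line through $s_i$ and $s_{i+1}$ has a third element for each $i\in[n-1]$.
These $2n-1$ elements form a restriction isomorphic to $M(F_n)$.
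\end{proof}

We next show that connectivity is witnessed by few elements, whichever basis is given.
The ordering used in the proof is a standard tool; see~\cite{GeeGW07}.

\begin{lemma}
\label{lm:link}
Let $M$ be a $D$-sparse $F_n$-free matroid with a basis $B$, and let $S$ and $T$ be disjoint sets of elements.
There is a set $Z\supseteq S\cup T$ such that $|Z|\le 2nD|S\cup T|$ and $\kappa_{M[B,Z]}(S,T)=\kappa_M(S,T)$.
\end{lemma}

\begin{proof}
Let $k=\kappa_M(S,T)$, and let $Z\supseteq S\cup T$ be minimal such that $N=M[B,Z]$ satisfies $\kappa_N(S,T)=k$.
Set $W=Z\setminus(S\cup T)$, $I=W\cap B$ and $J=W\setminus B$.
Contracting an element of $I$ or deleting an element of $J$ decreases $\kappa_N(S,T)$.
In particular, $W$ contains no loop or coloop of $N$.

Let $\mathcal L$ consist of the sets $X$ with $S\subseteq X\subseteq S\cup W$ and $\lambda_N(X)=k$.
By submodularity, $\mathcal L$ is closed under unions and intersections.
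By~\eqref{eq:minor}, each $e\in W$ has a set $X\not\ni e$ such that both $X$ and $X\cup\{e\}$ belong to $\mathcal L$.
So $S$ and $S\cup W$ belong to $\mathcal L$, and any two elements of $W$ are separated by a member of $\mathcal L$.
Hence, a maximal chain in $\mathcal L$ adds the elements of $W$ one at a time, which orders $W$ linearly.

For $e\in W$, let $L_e$ consist of $S$ and the elements before $e$, and let $R_e$ consist of $T$ and the elements after $e$.
Since $\lambda_N(L_e)=\lambda_N(L_e\cup\{e\})$, the element $e$ is spanned by both or by neither of $L_e$ and $R_e$.
In the first case, contracting $e$ decreases $\kappa_N(S,T)$, and in the second case, deleting $e$ does.
By Tutte's Linking Theorem, the first case occurs exactly when $e\in I$.
This has two consequences: $I\subseteq\cl_N(S\cup J)$, and
the first and the last element of every circuit contained in $W$ belong to $I$.
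So $J$ is independent, and in $N/J$ the set $I$ has rank at most $|S|$ and contains no loops.

Let $g_1<\dots<g_m$ be elements of $I$ that are parallel in $N/J$.
The unique circuit in $J\cup\{g_i,g_{i+1}\}$ starts with $g_i$ and ends with $g_{i+1}$.
As $I$ is independent, this circuit contains an element $h_i\in J$, and the elements $h_1,\dots,h_{m-1}$ are distinct.
Contract all other elements of $J$.
Then each $\{g_i,h_i,g_{i+1}\}$ is a circuit and $\{g_1,h_1,\dots,h_{m-1}\}$ is independent.
So $g_1,\dots,g_m$ are independent, and we obtain an $M(F_m)$-minor.
Thus $m<n$, and sparsity yields $|I|\le(n-1)D|S|$.
Finally, $|J|\le r(N)\le|I|+|S\cup T|$, and the bound on $|Z|$ follows.
\end{proof}

The \emph{atoms} of sets $S_1,\dots,S_k$ are the classes of elements that belong to the same sets $S_j$.

\begin{lemma}
\label{lm:atoms}
If $Y$ is a union of atoms of sets $S_1,\dots,S_k$ in a matroid $N$, then $\lambda_N(Y)\le 2\sum_{j}\lambda_N(S_j)$.
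\end{lemma}

\begin{proof}
For a set $S$, the matroid $N'=(N|S)\oplus(N/S)$ has the same rank as $N$, and
its rank function $r'(X)=r(X\cap S)+r(X\mid S)$ satisfies $r(X)-\lambda_N(S)\le r'(X)\le r(X)$.
Hence, $\lambda_{N'}(S)=0$ and $\lambda_{N'}(X)\le\lambda_N(X)\le\lambda_{N'}(X)+2\lambda_N(S)$ for all $X$.
Apply this operation with $S_1,\dots,S_k$ in turn.
In the final matroid, each $S_j$ is a union of components, and so is $Y$.
The bound follows by summing the errors.
\end{proof}

The next lemma provides small circuits.
Its proof is a sampling argument of the kind used for packing problems in set systems~\cite{Hau95}.

\begin{lemma}
\label{lm:circuits}
Let $N$ be a $D$-sparse matroid with $s\ge 2$ elements and a basis $B$, let $x\ge 1$, and let $g=\lceil 4Dx\ln s\rceil+2$.
There is a set $A$ with $|A|\le 2s/x$ such that
every element $e\notin A\cup B$ is in a circuit $C_e\subseteq A\cup B\cup\{e\}$ with at most $g$ elements.
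\end{lemma}

\begin{proof}
Include each element of $B$ in a set $F$ independently with probability $1/(Dx)$.
A set $B\cup\{e,f\}$ has nullity at most two and so contains at most $s$ circuits.
Each such circuit with more than $g$ elements avoids $F$ with probability at most $s^{-4}$.
By the union bound and Markov's inequality, we can fix $F$ with $|F|\le 2s/(Dx)$ such that
all circuits contained in sets of the form $(B\setminus F)\cup\{e,f\}$ have at most $g$ elements.
The matroid $N/(B\setminus F)$ has rank $|F|$, so it has at most $2s/x$ parallel classes.
Let $A$ contain one element outside $B$ from each class that has such an element.
In this minor, every $e\notin A\cup B$ is a loop or is parallel to an element of $A$, which gives $C_e$.
\end{proof}

The last lemma of this section removes dependencies between distant members of a random chain of sets.
A family of random sets $X_{ij}=X_{ji}$, indexed by pairs of distinct positive integers, is \emph{exchangeable}
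if its joint distribution is invariant under finite permutations of the indices.
Conditioning on a sample is a familiar way to obtain independence in exchangeable arrays~\cite{Ald81,Tao07}.
We use rank in place of entropy, and we need an exact conclusion with a polynomial bound.

\begin{lemma}
\label{lm:exchange}
Let $(X_{ij})$ be an exchangeable family of random sets of elements of a matroid, each of size at most $\sigma$, where $\sigma$ is a positive integer.
There are integers $1\le a\le b\le 72n^4\sigma^2$ such that the sets
\[P=\bigcup_{i<j\le b}X_{ij},\qquad K_k=\bigcup_{i\le a}X_{i,b+k}\quad(k\in[n]),\qquad X_k=X_{b+k,b+k+1}\quad(k\in[n-1])\]
and the union $W$ of all $K_k$ and $X_k$ satisfy, with probability at least $3/4$,
\begin{equation}
r(W\mid P)=\sum_{k\in[n]}r(K_k\mid P)+\sum_{k\in[n-1]}r(X_k\mid P\cup K_k\cup K_{k+1}).\label{eq:exact}
\end{equation}
\end{lemma}

\begin{proof}
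For $a\le b$ and with the sets defined as in the statement, let
\[f(a,b)=\EE\,r(X_1\mid P\cup K_1\cup K_2)\qquad\text{and}\qquad g(a,b)=\EE\,r(K_1\mid P).\]
By exchangeability and submodularity, $f$ is non-increasing in both arguments and $g$ is non-increasing in $b$.
Also, $0\le f\le\sigma$ and $0\le g(a,b)\le a\sigma$.

Let $\delta$ be the right side of~\eqref{eq:exact} minus the left side; this is a non-negative integer.
Adding first the sets $K_k$ and then the sets $X_k$, we get
\[r(W\mid P)\ge\sum_k r\Bigl(K_k\Bigm| P\cup\bigcup_{j\ne k}K_j\Bigr)+\sum_k r\Bigl(X_k\Bigm| P\cup\bigcup_j K_j\cup\bigcup_{j\ne k}X_j\Bigr).\]
In a term of the first sum, we condition only on sets $X_{ij}$ with both indices in $[b+n]\setminus\{b+k\}$.
So its expectation is at least $g(a,b+n)$.
For a term of the second sum, let $u=b+k$, $v=b+k+1$ and $F=\{b+1,\dots,b+n\}\setminus\{u,v\}$.
We condition only on sets $X_{ij}$ with $i,j\in[b]\cup F$ and on sets $X_{iu}$ and $X_{iv}$ with $i\in[a]\cup F$.
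So its expectation is at least $f(a+n,b+n)$. Hence,
\[\EE\,\delta\le n\bigl(f(a,b)-f(a+n,b+n)\bigr)+n\bigl(g(a,b)-g(a,b+n)\bigr).\]
Let $\alpha=8n\sigma$ and $\beta=8n^2\sigma\alpha$.
Average this bound over $a=in$ and $b=a+jn$ with $1\le i\le\alpha$ and $0\le j<\beta$.
The first difference telescopes for fixed $j$ and the second for fixed $i$.
So the average is at most $n\sigma/\alpha+n\cdot\alpha n\sigma/\beta=1/4$.
Thus $\EE\,\delta\le 1/4$ for some choice of $a$ and $b$, and $b\le(\alpha+\beta)n\le 72n^4\sigma^2$.
\end{proof}

\section{Upper bound on branch-width}
\label{sec:width}

In this section we prove Theorem~\ref{thm:width}.

\subsection{Small minors of large branch-width}

The proof of the next lemma is a matroid version of the cut-matching game
with the entropy potential of Khandekar, Khot, Orecchia and Vishnoi~\cite{KhaKOV07}.
A game of this kind is also used in the polynomial grid theorem for graphs~\cite{CheC16}.

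\begin{lemma}
\label{lm:small}
Let $K\ge 2$ be an integer and $\rho=\lfloor 2\log K\rfloor+1$.
Every $D$-sparse $F_n$-free matroid $M$ of branch-width greater than $K$
has a minor with at most $2nD\rho K$ elements and branch-width at least $K/(24\rho)$.
\end{lemma}

\begin{proof}
Fix a basis $B$ and a well-linked set $Z_0$ of size $K$, and let $\theta=K/(24\rho)$.
A set $S\subseteq Z_0$ is \emph{balanced} if $K/3\le|S|\le 2K/3$.
For $i=1,2,\dots$, we look for a balanced set $S_i$ with $\kappa_{M[B,Z_{i-1}]}(S_i,Z_0\setminus S_i)<\theta$.
If there is one, we apply Lemma~\ref{lm:link} to $S_i$ and $Z_0\setminus S_i$, and
obtain $Z_i$ by adding the resulting set to $Z_{i-1}$.
By Tutte's Linking Theorem, $M[B,Z_i]$ then has a minor $N_i$ on $Z_0$ with $\lambda_{N_i}(S_i)\ge K/3$.

Suppose that $\rho$ steps can be completed.
Note that $\lambda_{N_i}(S_j)<\theta$ whenever $j>i$.
For $0\le i\le\rho$, let $\mathcal P_i$ be the partition of $Z_0$ into the atoms of $S_{i+1},\dots,S_\rho$, and
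let $\Phi_i=\sum_{A\in\mathcal P_i}|A|\log|A|$.
For $i\ge 1$, let $Y$ be the union of those $A\in\mathcal P_i$ that have a majority of their elements in $S_i$.
Lemma~\ref{lm:atoms} gives
\[\sum_{A\in\mathcal P_i}\min\{|A\cap S_i|,|A\setminus S_i|\}=|S_i\triangle Y|\ge\lambda_{N_i}(S_i)-\lambda_{N_i}(Y)\ge K/3-2\rho\theta=K/4.\]
The binary entropy of $t\in[0,1]$ is at least $2\min\{t,1-t\}$, so $\Phi_i-\Phi_{i-1}\ge K/2$.
As $\Phi_0\ge 0$ and $\Phi_\rho=K\log K$, we get $\rho\le 2\log K$, a contradiction.

Hence, the process stops with a set $Z_i$ for some $i<\rho$, and $|Z_i|\le 2nD\rho K$.
Every branch-decomposition of $M[B,Z_i]$ has an edge that splits $Z_0$ into two balanced sets, and
the width of this edge is at least $\theta$.
\end{proof}

\subsection{Chains of small circuits}

We now show that the branch-width of a sparse $F_n$-free matroid is much smaller than its size.

\begin{lemma}
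\label{lm:sublinear}
There is a constant $c$ such that the following holds.
Let $N$ be a $D$-sparse $F_n$-free matroid with $s\ge 2$ elements, and let $x$ be a positive integer.
If $s\ge(nDx\log s)^c$, then the branch-width of $N$ is at most $9s/x$.
\end{lemma}

\begin{proof}
Suppose that the branch-width exceeds $9s/x$.
Fix a basis $B$, take $g$, $A$ and the circuits $C_e$ from Lemma~\ref{lm:circuits}, and let $\mathcal C$ be the set of these circuits.
Define
\begin{gather*}
d=g^2x,\qquad \varphi=\frac1{x\log s},\qquad T=\lceil 8d^2\varphi^{-2}\ln(2s)\rceil,\qquad \sigma=gT,\\
\pi=\sigma(72n^4\sigma^2)^2,\qquad \varepsilon=\frac1{8n(T+1)gx}.
\end{gather*}
The number $\pi g/\varepsilon$ is bounded by a fixed polynomial in $nDx\log s$.
So we can choose $c$ to guarantee that $\pi g/\varepsilon\le s/x$.

\textbf{Stabilizing the circuits.}
Start with the set $Y$ of elements contained in more than $gx$ circuits of $\mathcal C$; note that $|Y|\le s/x$.
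A set $P$ \emph{disturbs} $C\in\mathcal C$ if $r(C\mid Y\cup P)<r(C\mid Y)$.
As long as some set $P$ of at most $\pi$ elements disturbs more than $\varepsilon s$ circuits of $\mathcal C$, add $P$ to $Y$.
The sum of $r(C\mid Y)$ over $C\in\mathcal C$ is at most $gs$, so this happens at most $g/\varepsilon$ times.
At the end, $|Y|\le 2s/x$.

Let $N'=N/Y$ and $E'=E(N')$.
A \emph{block} is the ground set of a component of $N'|(C\setminus Y)$ for some $C\in\mathcal C$.
Let $\Gamma$ be the graph on $E'$ in which two elements are adjacent if they are in a common block.
Its maximum degree is at most $d$.

\textbf{An expander.}
We claim that there is a set $U\subseteq E'$ with $|U|\ge s/x$ such that
every $U'\subseteq U$ with $|U'|\le|U|/2$ is joined to $U\setminus U'$ by at least $\varphi|U'|$ edges of $\Gamma$.
If not, we recursively split $E'$ along cuts violating this condition until all parts have fewer than $s/x$ elements.
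Each element is on the smaller side of a cut at most $\log s$ times,
so at most $\varphi s\log s=s/x$ edges join different parts.

Let $X$ be a union of parts.
Each $e\in E'\setminus(A\cup B)$ is in a circuit of $N'$ contained in $C_e$.
This circuit is a clique of $\Gamma$, and $e$ is its only element outside $A\cup B$.
For all but at most $2s/x$ elements $e$, it lies inside one part.
So the nullities of $X$ and $E'\setminus X$ in $N'$ sum to at least $s-|B|-|A|-|Y|-2s/x$.
The nullity of $E'$ is at most $s-|B|$, and $\lambda_{N'}(X)$ is the difference between this nullity and that sum.
Hence, $\lambda_{N'}(X)\le 6s/x$.
Now list the elements of $Y$ followed by the parts one after another.
By~\eqref{eq:minor}, every initial segment $X'$ of the list has $\lambda_N(X')\le 9s/x$.
So the branch-width of $N$ is at most $9s/x$, a contradiction. This proves the claim.

\textbf{Random chains.}
Consider the random walk on $U$ that moves to each neighbor in $\Gamma[U]$ with probability $1/(2d)$ and otherwise stays in place.
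It is lazy and symmetric, and its conductance is at least $\varphi/(2d)$.
By Cheeger's inequality~\cite{SinJ89}, its spectral gap is at least $\varphi^2/(8d^2)$.
So all its $T$-step transition probabilities are at least $1/|U|-1/(2s)\ge 1/(2|U|)$.

For any two equal or adjacent vertices of $\Gamma[U]$, fix a block with at least two elements that contains both.
Let $z_1,z_2,\ldots$ be independent uniform elements of $U$.
Given these, choose independently for each pair $i<j$ a walk with $T$ steps from $z_i$ conditioned to end at $z_j$.
Let $X_{ij}$ be the union of the blocks fixed for its steps.
The family $(X_{ij})$ is exchangeable because the walk is symmetric, and $|X_{ij}|\le\sigma$.
Apply Lemma~\ref{lm:exchange} in $N'$ to get $a$ and $b$ and the random sets $P$, $K_k$, $X_k$ and $W$.

Since $|P|\le\pi$, the circuits disturbed by $P$ cover at most $\varepsilon sg$ elements.
The walk defining $X_k$ is independent of $P$.
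Moreover, it takes each value with at most twice the probability of a $T$-step walk with a uniform starting point.
So it visits an element of a disturbed circuit with probability at most $2(T+1)\varepsilon sg/|U|\le 1/(4n)$.
Hence, we can fix an outcome in which~\eqref{eq:exact} holds and
none of the walks defining $X_1,\dots,X_{n-1}$ visits such an element.

\textbf{The fan.}
Let $N''=N'/P$.
Each block used by these walks comes from an undisturbed circuit, so it is skew to $P$ in $N'$.
Thus it avoids $P$ and is still connected in $N''$.
Consecutive blocks intersect, so $X_1\cup\dots\cup X_{n-1}$ is connected in $N''$.
It contains $z_{b+1}\in K_1$ and $z_{b+n}\in K_n$, which are not loops of $N''$.

In $N''$, let $B_k$ be a basis of $K_k\setminus P$.
Let $B'_k\subseteq X_k$ be a minimal set such that $B_k\cup B'_k\cup B_{k+1}$ spans $X_k$.
By~\eqref{eq:exact}, all these sets are disjoint and their union $B''$ is a basis of $N''|(W\setminus P)$.
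In the fundamental graph of this matroid with respect to $B''$,
the neighborhood of every element outside $B''$ is contained in $B_k\cup B'_k\cup B_{k+1}$ for some $k$.
The component containing $z_{b+1}$ and $z_{b+n}$ meets both $B_1$ and $B_n$.
A shortest path from $B_1$ to $B_n$ is induced and has at least $n$ vertices in $B''$.
So $N$ has an $M(F_n)$-minor, a contradiction.
\end{proof}

The two lemmas of this section are compatible only for polynomially bounded $K$.

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Let $K+1$ be the branch-width of a $D$-sparse $F_n$-free matroid; we may assume that $K$ is large.
Let $N$ be the minor given by Lemma~\ref{lm:small}, and let $s=|E(N)|$.
Then $K/(24\rho)\le s\le 2nD\rho K$.
For $x=500nD\rho^2$, the branch-width of $N$ is at least $K/(24\rho)>9s/x$.
By Lemma~\ref{lm:sublinear}, $s<(nDx\log s)^c$.
Hence, $K\le(nD\log K)^{O(1)}$, and so $K\le(nD)^{O(1)}$.
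\end{proof}

\section{Main result}
\label{sec:main}

In this section we prove Theorem~\ref{thm:depth} and then Theorem~\ref{thm:main}.
Until the proof of the former is complete, fix a prime $p$, a power $q$ of $p$, and
a $\GF(q)$-representable $F_n$-free matroid $M$ with ground set $E$, $|E|\ge 2$, and branch-width at most $w\ge 1$.
We write $\lambda$ for $\lambda_M$.

Given a basis $B$, we represent $M$ by a matrix $[I\,|\,A]$.
The elements of $B$ are the \emph{rows} and the other elements are the \emph{columns} of $A$,
and the edges of $G=G(M,B)$ correspond to the non-zero entries of $A$.
The \emph{entries of a row in a set $X$} are its entries in the columns that belong to $X$, and symmetrically for a column.
It is well known that
\begin{equation}
\lambda(X)=\operatorname{rank}A[X\cap B,E\setminus(X\cup B)]+\operatorname{rank}A[B\setminus X,X\setminus B].\label{eq:cut}
\end{equation}
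Consequently,
\begin{equation}
\lambda(X')\le\lambda(X)\quad\text{if $X'$ is a union of components of $G[X]$.}\label{eq:comp}
\end{equation}

A \emph{pivot} on an edge $xy$, where $x$ is a row, $y$ is a column and $\alpha=A(x,y)$, makes $y$ a row and $x$ a column.
The new matrix $A'$ has $A'(y,x)=1/\alpha$ and, for the other rows $x'$ and columns $y'$,
\begin{gather*}
A'(x',y')=A(x',y')-A(x',y)A(x,y')/\alpha,\\
A'(y,y')=A(x,y')/\alpha,\qquad A'(x',x)=-A(x',y)/\alpha.
\end{gather*}
A vertex adjacent to neither $x$ nor $y$ keeps all its entries.
Pivots inside a set $Z$ lead to all bases that agree with $B$ outside $Z$.
They do not change $M[B,Z']$ for $Z'\supseteq Z$, so they preserve the connectedness of $G[Z']$.
Below, $A$ and $G$ always refer to the current basis.
Replacing $A$ with $-A^{\mathsf T}$ commutes with pivots, so rows and columns play symmetric roles.

\subsection{Deep sets}

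Sets with at most one element are \emph{$0$-shallow}.
A set is \emph{$k$-shallow} if it can be partitioned into $(k-1)$-shallow sets so that every union $X$ of parts has $\lambda(X)\le 8w$.
A $k$-shallow set is also $(k+1)$-shallow, and a set that is not $k$-shallow is \emph{$k$-deep}.
If $E$ is $k$-shallow, then the nested partitions form a decomposition, and
the branch-depth of $M$ is at most $\max\{k,8w\}$.

Fix a branch-decomposition of width at most $w$, and root it at a new vertex subdividing an edge.
A set is \emph{displayed} if it is the set of leaves below a vertex.
A \emph{region} is a set $L\setminus L'$, where $L$ is displayed and $L'\subseteq L$ is displayed or empty.
A set $W$ is \emph{narrow} if it is contained in a region $Z$ such that $\lambda(W\cap Z')\le 2w$ for every region $Z'\subseteq Z$.
The set $E$ is narrow, and if $W$ and $Z$ are as above, then $W\cap Z'$ is narrow for every region $Z'\subseteq Z$.

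\begin{lemma}
\label{lm:deep}
Let $W$ be a narrow set.
\begin{itemize}
\item[(a)] If $W$ is $(k+1)$-deep, then, for every basis, some component of $G[W]$ is narrow and $k$-deep.
\item[(b)] If $W$ is $(k+2)$-deep, then it contains two disjoint narrow $k$-deep sets.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z=L\setminus L'$ be a region witnessing that $W$ is narrow.
By~\eqref{eq:comp}, the same region witnesses that each component of $G[W]$ is narrow, and
every union $X$ of components has $\lambda(X)\le 2w$. This proves (a).

For (b), let $L''\subseteq L$ be a minimal displayed set such that $W\cap L''$ is $k$-deep.
The two maximal displayed proper subsets of $L''$ split $W\cap L''$ into two $k$-shallow narrow sets, so $W\cap L''$ is $(k+1)$-shallow.
The set $Z\setminus L''$ is a disjoint union of at most three regions.
Indeed, it equals $L\setminus L''$ if $L'\subseteq L''$.
Otherwise, $L'$ and $L''$ are disjoint, and the smallest displayed set $L_0$ containing both
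splits into displayed sets $L_1\supseteq L'$ and $L_2\supseteq L''$.
The regions are then $L\setminus L_0$, $L_1\setminus L'$ and $L_2\setminus L''$.
So $W$ is partitioned into $W\cap L''$ and at most three further narrow sets, and every union $X$ of these sets has $\lambda(X)\le 8w$.
Since $W$ is $(k+2)$-deep, one of the further sets is $k$-deep.
\end{proof}

The next lemma finds many deep sets that do not interact and are attached to a common vertex.
The second half of its proof is the usual argument for uniform quasi-wideness~\cite{NesO12}.

\begin{lemma}
\label{lm:star}
Let $b\ge 2$ and $\gamma=1+2\lceil\log((2w+1)(2b)^{4n})\rceil$.
Let $W$ be a narrow $(k+\gamma)$-deep set such that $G[W]$ is connected.
After pivots inside $W$, there are a vertex $z_0\in W$ and sets $W_1,R_1,\dots,W_b,R_b\subseteq W\setminus\{z_0\}$ such that
the sets $W_m\cup R_m$ are pairwise anticomplete and, for each $m\in[b]$:
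\begin{itemize}
\item $W_m$ is narrow and $k$-deep, $R_m$ is disjoint from $W_m$, and $|R_m|\le 2n$;
\item the sets $W_m$, $W_m\cup R_m$ and $W_m\cup R_m\cup\{z_0\}$ induce connected subgraphs of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $b'=(2b)^{4n}$ and $N=M[B,W]$.
By Lemma~\ref{lm:deep}(b), $W$ contains a family of $(2w+1)b'$ disjoint narrow $(k+1)$-deep sets.
Start with $C=\emptyset$, and take a maximal subfamily that is skew in $N/C$.
If it has fewer than $b'$ members, move them from the family into $C$ and repeat.
Each repetition decreases $r_N(Y\mid C)$ for every remaining member $Y$, and the total decrease is at most $\lambda_N(Y)\le 2w$.
So we eventually find $b'$ members that are skew in $N/C$.
Pivot to a basis of $N$ that contains a basis of $C$ and, for each of these members, a basis of it in $N/C$.
The $b'$ members are now pairwise anticomplete.
By Lemma~\ref{lm:deep}(a), each contains a connected narrow $k$-deep set $W_m$.

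Fix a root vertex in $G[W]$, and measure distances in this graph; they are smaller than $2n$.
At least $(2b)^{2n}$ of the sets $W_m$ have the same distance $\ell\ge 1$ from the root.
Suppose that we have at least $(2b)^\ell$ pairwise anticomplete connected sets at distance $\ell$.
Choose for each of them a neighbor at distance $\ell-1$.
If a chosen vertex is adjacent to $b$ of the sets, which is the case when $\ell=1$, we take it as $z_0$ and stop.
Otherwise, the relation ``the vertex chosen for one set is adjacent to another set'' has out-degree less than $b-1$.
So we can keep $(2b)^{\ell-1}$ sets of which no two are related.
Their chosen vertices are distinct, and they are pairwise non-adjacent because $G$ is bipartite.
Add each chosen vertex to its set and repeat with $\ell-1$.
The vertices added to $W_m$ form $R_m$.
\end{proof}

\subsection{Gadgets}

We now define the structure that is grown along the nested deep sets.
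Let $O\subseteq E$ and $e\in O$.
An \emph{$(O,e)$-gadget} consists of the following distinct vertices outside $O$.
\begin{itemize}
\item An induced path $t_0\cdots t_j$ in $G$, where $j\ge 0$ is the \emph{length} of the gadget.
The \emph{top} $t=t_j$ is adjacent to $e$.
The other vertices form the \emph{tail} and have no neighbors in $O$.
\item \emph{Pendants} $y_1,\dots,y_r$, where $r\ge 0$, which are adjacent to $t$ and have no neighbors in the tail.
\item If $r\ge 1$, a \emph{twin} $t'$, which has the same entries as $t$ in $O\cup\{y_1,\dots,y_r\}$ and has no neighbors in the tail.
\end{itemize}
The \emph{label} of a neighbor $y$ of $t$ is the vector of the entries of $y$ in $O$ divided by the entry of the edge $ty$.
We require that the labels of the pendants are linearly independent over the prime field $\GF(p)$.

Let $\omega=2w+2n$ and $h=\lfloor\omega\log q\rfloor$.
All our gadgets lie in a set $X$ disjoint from $O$ with $\lambda(X)\le\omega$.
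By~\eqref{eq:cut}, the labels then lie in a space of dimension at most $\omega$ over $\GF(q)$, so $r\le h$.
Also, $j<2n$ because $M$ is $F_n$-free.
The \emph{score} of a gadget is $j(h+1)+r$.
It increases whenever the length increases, and it is always less than $2n(h+1)$.

Informally, we lengthen the path by a pivot that cancels the entries of the top against those of a copy.
This use of vertices with equal neighborhoods also appears in~\cite{KwoMOW21}.
When the move is unavailable, we add a pendant instead, until a dependency among the labels makes it available.
Set
\[\tau=2n(h+1)\,q^{(h+1)(\omega+2n+1)+n^2}\qquad\text{and}\qquad b=\tau p(h+1)+2n,\]
and let $\gamma$ be given by Lemma~\ref{lm:star}. Note that $\gamma=O(n\omega^2\log^2q)$.

\begin{lemma}
\label{lm:gadget}
Let $i\ge 0$, let $W$, $R$ and $O$ be disjoint sets, and let $e\in O$.
Suppose that $W$ is narrow and $i\gamma$-deep, that $|R|\le 2n$, and that
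$W$, $W\cup R$ and $W\cup R\cup\{e\}$ induce connected subgraphs of $G$.
After pivots inside $W\cup R$, this set contains an $(O,e)$-gadget of score at least $i$.
\end{lemma}

\begin{proof}
Note that $\lambda(W\cup R)\le\omega$.
We use induction on $i$.
If $i=0$, any neighbor of $e$ in $W\cup R$ is a gadget.
Suppose that $i\ge 1$.

\textbf{Obtaining identical copies.}
Apply Lemma~\ref{lm:star} with $k=(i-1)\gamma$.
Let $Q$ be a shortest path from $z_0$ to $e$ in $G[W\cup R\cup\{e\}]$; it is induced and has fewer than $2n$ vertices.
Discard the sets $W_m\cup R_m$ that meet $Q$.
By induction, each remaining set has a sequence of pivots inside it that produces an $(O\cup Q,z_0)$-gadget of score at least $i-1$.
The sets are anticomplete, so pivots inside one of them do not affect the entries of any vertex of another.
Each sequence adds a matrix to the submatrix of $A$ indexed by $Q$, and this matrix does not depend on the other sequences.

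The \emph{type} of a sequence records this matrix, the numbers $j$ and $r$,
the entries of the top and of each pendant in $O\cup Q$, and the entries between the top and the pendants.
Pivots inside $W\cup R$ keep the entries in $O$ of its rows in a fixed space of dimension at most $\omega$, and the same is true for its columns.
So there are at most $\tau$ types.
Perform $p(h+1)$ sequences of the same type, and call the resulting gadgets \emph{copies}.
The copies are pairwise anticomplete.
Their number is divisible by $p$, so the entries within $Q$ are unchanged.
By symmetry, assume that the tops are rows.

\textbf{Pendants with a neighbor in $Q$.}
Suppose that a pendant $y$ has a neighbor in $Q$.
In every copy, pivot on the edge between the twin $t'$ and the pendant corresponding to $y$.
This subtracts the row $t'$ from the row $t$, so $t$ loses all its neighbors in $O\cup Q$.
The vertex $t'$ becomes a column adjacent to $t$, and its entries in $O\cup Q$ are a non-zero multiple of the former entries of $y$.
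The tail is unaffected, and the entries within $Q$ are again unchanged in total.
So the paths $t_0\cdots t_jt'$ are identical gadgets of length $j+1$ with no pendants, and their tops have a neighbor in $Q$.
If $e$ is such a neighbor, we are done.
Otherwise, we continue with these copies, rename such a neighbor as $z_0$, and exchange the roles of rows and columns.

Hence, we may assume that no pendant has a neighbor in $Q$, and that
the tops are rows adjacent to a column $z_0\in Q\setminus\{e\}$.
In particular, the labels of the pendants of a copy remain independent over $\GF(p)$ when restricted to $O$.
From now on, labels are taken with respect to $O$.
It suffices to find an $(O,e)$-gadget whose score exceeds that of the copies.

\textbf{Moving along $Q$.}
Let $z_1$ be the last vertex of $Q$ adjacent to the tops, and let $z_1z_2\cdots z_\ell$ be the subpath from $z_1$ to $z_\ell=e$.
If $\ell\ge 3$, pivot on the edge between the row $z_2$ and the column $z_1$.
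The tails, the pendants and the path $z_3\cdots z_\ell$ are unaffected, and all tops and twins change in the same way.
They are now adjacent to $z_3$ and to no later vertex of the path.
They are also adjacent to the new column $z_2$, which we rename as $z_0$.
Replace the path with $z_3\cdots z_\ell$, and repeat until $\ell\le 2$.
Fix one copy, with path $t_0\cdots t_j$ and top $t$, and let $t^*$ be the top of a second copy.

Suppose that $\ell=2$, and pivot on $t^*z_1$.
The rows $t$ and $t^*$ agree in $O\cup\{z_1\}$, so $t$ loses all its neighbors in $O$.
The vertex $t^*$ becomes a column adjacent to $t$ and $e$.
So $t_0\cdots t_jt^*$ is an $(O,e)$-gadget of length $j+1$.

It remains to treat the case $\ell=1$.
All tops and twins are adjacent to $e$, and they have the same non-zero entry in the column $z_0\in W\cup R$.
Let $u$ be the label of $z_0$, and let $u_1,\dots,u_r$ be the labels of the pendants.
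If $u$ is not in the span of $u_1,\dots,u_r$ over $\GF(p)$, we add $z_0$ to the fixed copy as a new pendant,
with $t^*$ as the twin if $r=0$.
This increases the score.

Otherwise, $u=c_1u_1+\dots+c_ru_r$ for integers $0\le c_m<p$.
A pivot between the top and the $m$-th pendant of a further copy subtracts $u_m$ from the label of $z_0$
and does not affect the entries of the other copies.
There are at least $h(p-1)$ further copies, so we can do this $c_m$ times for each $m$.
Now $z_0$ has no neighbors in $O$.
Finally, pivot on $t^*z_0$.
The vertex $t$ loses all its neighbors in $O$.
The vertex $t^*$ becomes a column adjacent to $t$ and $z_0$ with no neighbors in $O$.
The vertex $z_0$ becomes a row adjacent to $e$.
So $t_0\cdots t_jt^*z_0$ is an $(O,e)$-gadget of length $j+2$.
\end{proof}

\subsection{Branch-depth}

We can now bound the branch-depth of $M$.

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
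Let $i=2n(h+1)$ and $k=i\gamma$, and suppose that $E$ is $(k+4)$-deep.
Fix a basis.
By Lemma~\ref{lm:deep}, some component of $G$ contains two disjoint narrow $(k+1)$-deep sets, and
one of them contains a connected narrow $k$-deep set $W$.
This set has a neighbor $e\notin W$.
Lemma~\ref{lm:gadget} with $R=\emptyset$ and $O=\{e\}$ gives a gadget of score at least $2n(h+1)$, which is impossible.
So the branch-depth of $M$ is at most $\max\{k+4,8w\}=O(n^2\omega^3\log^3q)$.
\end{proof}

The main theorem and its corollary follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be a $\GF(q)$-representable matroid with neither of the two minors.
By Lemma~\ref{lm:sparse}, $M$ is $D$-sparse.
Its branch-width is at most $(nD)^{O(1)}$ by Theorem~\ref{thm:width}, and so
its branch-depth is at most $(nD\log q)^{O(1)}$ by Theorem~\ref{thm:depth}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
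The Growth Rate Theorem~\cite{GeeKW09} implies that a minor-closed class
contains all simple matroids of rank two, or contains all $\GF(q')$-representable matroids for some prime power $q'$,
or has a constant $c$ such that its simple members of rank $r$ have at most $cr^2$ elements.
In (i), the first alternative is impossible.
The second would force $q'$ to be a power of $p$, which is excluded by the assumption.
So Theorem~\ref{thm:main} applies with $D=O(n^2)$.
In (ii), it applies with $D=q^n$.
The matroids in (iii) form a minor-closed class for each $\Delta$~\cite{GeeNW21}, and
its simple members of rank $r$ have at most $\Delta^2\binom{r+1}{2}$ elements~\cite{LeePSX23}.
They are representable over $\GF(p')$ for any prime $p'>\Delta$, and there is such a prime with $p'\le 2\Delta$.
So Theorem~\ref{thm:main} applies with $D=\Delta^2n^2$.
\end{proof}

\section{Conclusion}
\label{sec:concl}

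The dense minors in Theorems~\ref{thm:main} and~\ref{thm:width} take the place of the uniform matroids in the conjecture from~\cite{DevKO20}.
For arbitrary matroids, fans and uniform matroids alone cannot give a polynomial bound.
The example is a sparse paving matroid, as in Knuth's construction~\cite{Knu74}.

\begin{proposition}
\label{prop:lower}
For every sufficiently large $n$, there is a matroid of branch-depth at least $2^{n/2}$
that has neither $M(F_4)$ nor $U_{n,2n}$ as a minor.
\end{proposition}

\begin{proof}
Let $s=8\lceil 2^{n/2}\rceil$, and select each $(s/2)$-element subset of $[s]$ independently with probability $s^{-2}$.
The selected sets that are not one exchange away from another selected set
are the circuit-hyperplanes of a sparse paving matroid $M$ of rank $s/2$.
Minors of $M$ are paving, and $M(F_4)$ is not.
In every decomposition, some internal vertex has a union $X$ of parts with $s/4\le|X|\le s/2$, and $\lambda_M(X)\ge|X|-2$.
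So the branch-depth of $M$ is at least $2^{n/2}$.

A $U_{n,2n}$-minor yields disjoint sets $C$ and $W$ with $|C|=s/2-n$ and $|W|=2n$ such that
$C\cup X$ is a basis for every $n$-element set $X\subseteq W$.
For fixed $C$ and $W$, choose $\binom{2n}{n}/n^4$ or more of these sets that are pairwise at least three exchanges apart.
They are circuit-hyperplanes independently, each with probability at least $3/(4s^2)$.
Hence, the probability that $M$ has a $U_{n,2n}$-minor is at most
$3^s\exp\bigl(-3\binom{2n}{n}/(4n^4s^2)\bigr)$, which is less than one for large $n$.
\end{proof}

It remains open whether Corollary~\ref{cor:main}(ii) can be improved to a polynomial bound for each fixed $q$.
By Theorem~\ref{thm:depth}, it would suffice to bound the branch-width of $F_n$-free $\GF(q)$-representable matroids by a polynomial in $n$.
By Theorem~\ref{thm:width} and Lemma~\ref{lm:sparse}, any family of counterexamples must have
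simple minors of rank at most $n$ with superpolynomially many elements.

\end{document}
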